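\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\VV}{V\otimes V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

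\begin{document}

\begin{center}
{\Large\bf Adjointness of regular representations and Huang-Lepowsky
tensor functors without rationality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li proved that his regular representation functors are right adjoint to the
$P(z)$- and $Q(z)$-tensor functors when the vertex operator algebra $V$ is
rational in the sense of Huang and Lepowsky. We determine how far this
adjunction extends. For every $V$ it holds on $\N$-graded modules, and on
generalized modules once bounds on the weights and on the Jordan blocks of
$L(0)$ are fixed. On all lower-bounded modules it holds if and only if the
class of the conformal vector in Zhu's algebra is algebraic. This covers all
quasi-lisse and all rational vertex operator algebras, with no assumption on
fusion rules. On ordinary modules, which is the setting of Li's theorem, it
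holds if and only if the module category is finite and the fusion rules are
finite.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and let $z\in\C^{\times}$. In [Li1] and
[Li2], Li attached to a weak $V$-module $M$ two weak $\VV$-modules
$\cD_{P(z)}(M)$ and $\cD_{Q(z)}(M)$, the regular representations. He also
extended the tensor functors of Huang and Lepowsky [HL] from pairs of
$V$-modules to $\VV$-modules. For a $\VV$-module $A$ and a $V$-module $W$,
write $\cM(A,W)$ for the space of $Q(z)$-intertwining maps (or of
$P(z)$-intertwining maps) from $A$ to $\overline W$. The main theorem of
[Li2] (Theorems 5.13 and 6.14) provides functors $T$ and $\cF$ between
categories of ordinary modules, with natural isomorphisms
\begin{equation}\label{eadj}
\Hom_V(T(A),W)\cong\cM(A,W)\cong\Hom_{\VV}(A,\cF(W)).
\end{equation}
It assumes that $V$ is rational in the sense of Huang and Lepowsky: there are
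finitely many irreducible ordinary modules, all ordinary modules are
completely reducible, and the fusion rules are finite. We shall say that
{\em the adjunction exists} on a class of modules if there are functors $T$
and $\cF$ satisfying \eqref{eadj} with all modules taken in that class.

Later work has supplied other sufficient conditions. For an $\N$-graded
$C_2$-cofinite $V$, Gui and Zhang [GZ] constructed dual fusion products along
pointed compact Riemann surfaces, and two special cases give \eqref{eadj} on
grading-restricted modules. They also have a version of the dual product
without $C_2$-cofiniteness. Tensor products of $C_1$-cofinite modules were
constructed by Miyamoto [M] and shown to form a vertex tensor category by
Huang [H2]. Recently Gao and Yang [GY] represented the intertwining operators
into a fixed weak module by a weak $\VV$-module, for any $V$. This is a
counterpart of the second isomorphism in \eqref{eadj}. We know of no earlier
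condition that is both necessary and sufficient for the adjunction.

In this paper we obtain such conditions. The following statements hold for
both $P(z)$ and $Q(z)$, and for an arbitrary vertex operator algebra $V$.

\begin{itemize}
\item[(I)] The adjunction always exists between weak $\VV$-modules and
$\N$-graded $V$-modules. It always exists on generalized modules whose weights
have real part at least $b$ and whose $L(0)$-Jordan blocks have size at most
$e$, for any fixed $b$ and $e$ (Theorems \ref{tgraded} and \ref{tbe}).
\item[(II)] It exists on all lower-bounded generalized modules if and only if
the class $[\omega]$ of the conformal vector in Zhu's algebra $A(V)$ is
algebraic (Theorem \ref{tlower}).
\item[(III)] It exists on ordinary modules if and only if there are finitely
many irreducible ordinary modules, each has a projective cover among ordinary
modules, and their fusion rules are finite. The same holds for
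grading-restricted generalized modules (Theorem \ref{tordinary}).
\end{itemize}

By (III), the first and third hypotheses of Li's theorem are necessary, while
complete reducibility can be weakened to the existence of projective covers
and no further. Statement (II) asks for no complete reducibility, no
finiteness of fusion rules and no finite-dimensionality of weight spaces. It
applies to every quasi-lisse vertex operator algebra, and so, for example, to
the relaxed highest weight modules of affine algebras at admissible levels,
which need not be $C_1$-cofinite. Algebraicity of $[\omega]$ was used as a
hypothesis by Dong and Zhang [DZ] and is central in the recent papers [DGRZ]
and [DRXZ]. Combining their results with ours, we find that the adjunction on
lower-bounded modules characterizes quasi-lisse algebras among simple affine
ones, and regular algebras among simple unitary ones. On finitely generated
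modules it characterizes $C_2$-cofiniteness, for simple finitely strongly
generated algebras of CFT type.

Li compares his theorem with the fact that, for a Lie algebra $\fg$,
coinduction is right adjoint to restriction from $\fg\times\fg$ to $\fg$. That
fact needs no hypothesis on $\fg$, and (I) is its analogue. To prove it we
replace the contragredient module in Li's definition of $T(A)$ by a predual.
The necessary conditions in (II) and (III) come from the matrix coefficients
of modules inside the regular representation of $V$ itself. We make no claim
about associativity, and two questions that we could not settle are stated in
Remark \ref{ropen}.

Section 2 recalls what we need from [Li2]. Sections 3, 4 and 5 prove (I), (II)
and (III) for $Q(z)$, and Section 6 transfers everything to $P(z)$.

\section{$Q(z)$-pairings and the weak module $\cD_{Q(z)}(M)$}

In this section we fix notation and restate some results of [Li2] for weak
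modules. We follow the conventions of [FHL], and we drop the subscript $Q(z)$
until Section 6.

For a weak $V$-module $M$, put
$Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1})$. For homogeneous $v$, the mode
$v_k$ has {\em degree} $\wt v-k-1$. A {\em graded module} is a weak module
with a decomposition $M=\bigoplus_{n\in\N}M(n)$ such that modes of degree $d$
map $M(n)$ to $M(n+d)$. We allow $M(0)=0$. Morphisms of graded modules preserve
the degree. On a graded module, the operator
\begin{equation}\label{enu}
\nu=L(0)-n\quad\mbox{on }M(n)
\end{equation}
commutes with all modes, so it is an endomorphism.

A {\em generalized module} is a weak module that is the direct sum of the
generalized eigenspaces $W_{[h]}$ of $L(0)$. Let $\cL_V$ be the category of
{\em lower-bounded} generalized modules, those with $W_{[h]}=0$ for $\re h$
sufficiently negative. Let $\cG_V\subset\cL_V$ consist of the
{\em grading-restricted} ones, for which every $W_{[h]}$ is finite-dimensional.
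A weak $\VV$-module $A$ carries two commuting actions $Y_1,Y_2$ of $V$. In
defining $\cL_{\VV}$ and $\cG_{\VV}$ we also require $A$ to be the direct sum
of the joint generalized eigenspaces $A_{[h,h']}$ of $L(0)\otimes1$ and
$1\otimes L(0)$. We write $A_{[h,\cdot]}=\bigoplus_{h'}A_{[h,h']}$, which is a
$V$-module under $Y_2$, and we define $A_{[\cdot,h']}$ similarly. A superscript
$o$ means that $L(0)$, or each of the two copies of $L(0)$, is semisimple.
Thus $\cG_V^o$ and $\cG^o_{\VV}$ are the categories of ordinary modules in
Li's theorem.

If $W$ is graded or lower-bounded, $\overline W$ is the direct product of its
homogeneous components and $W'$ is the direct sum of their duals. Then $W'$ is
a weak module with $\langle Y(v,x)w',w\rangle=\langle w',Y^o(v,x)w\rangle$
([FHL], Theorem 5.2.1), and $\overline W\subset(W')^*$.

\begin{de}\label{dpair}
{\em Let $A$ be a weak $\VV$-module and $M$ a weak $V$-module. A
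{\em $Q(z)$-pairing} is a bilinear form $\Phi:A\times M\to\C$ such that
\begin{align}\label{epair}
z^{-1}\delta\Big(\frac{x_1-x_0}{z}\Big)\Phi(a,Y(v,x_0)m)
&=x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)\Phi(Y_1^o(v,x_1)a,m)\nonumber\\
&\quad-x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)\Phi(Y_2(v,x_1)a,m)
\end{align}
for all $v\in V$, $a\in A$, $m\in M$. These form a space $\Pair(A,M)$. If $W$
is graded or lower-bounded, $\cM(A,W)$ is the space of linear maps
$F:A\to\overline W$ for which $\langle w',F(a)\rangle$ is a $Q(z)$-pairing of
$A$ with $W'$.}
\end{de}

The elements of $\cM(A,W)$ are the $Q(z)$-intertwining maps of [HL] and [Li2].
In each homogeneous component of $W$, each coefficient of the defining identity
involves only finitely many vectors. Hence it suffices to check the identity
for a set of functionals $w'$ that separates the points of every component.

We use two results of [Li2]. Both are proved there for arbitrary weak modules.

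\medskip\noindent
(a) ([Li2], Lemma 3.2, Proposition 3.7, Theorem 3.12.) Let $\cD(M)$ consist of
the $\alpha\in M^*$ such that for each $v$ we have
$(x+z)^l\alpha Y(v,x)\in M^*((x^{-1}))$ for some $l\in\N$. Then $\cD(M)$ is a
weak $\VV$-module, and evaluation $\cD(M)\times M\to\C$ is a $Q(z)$-pairing.

\medskip\noindent
(b) ([Li2], Definition 5.1, Lemma 5.3, Theorem 5.7.) Let $\tilde T'(A)$ consist
of the $\lambda\in A^*$ such that for each $v$ there is $k\in\N$ with
\[
(x-z)^k\langle\lambda,Y_1^o(v,x)a\rangle=(x-z)^k\langle\lambda,Y_2(v,x)a\rangle
\quad\mbox{for all }a\in A.
\]
Then $\tilde T'(A)$ is a weak $V$-module, with
$\langle v_n\lambda,a\rangle=\langle\lambda,\tau(v,n)a\rangle$, where
\begin{equation}\label{etau}
\tau(v,n)a=\Res_x\big((x-z)^nY_1^o(v,x)a-(-z+x)^nY_2(v,x)a\big)\in A.
\end{equation}
Evaluation $A\times\tilde T'(A)\to\C$ is a $Q(z)$-pairing.

\medskip
For ordinary modules the next statement is Theorems 4.2 and 5.9 of [Li2], and
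the proof is the same.

\begin{prop}\label{pdual}
For all weak modules $A$ and $M$, taking transposes gives
\[
\Hom_{\VV}(A,\cD(M))\cong\Pair(A,M)\cong\Hom_V(M,\tilde T'(A)).
\]
\end{prop}

\pf A homomorphism of either kind gives a pairing, by pulling back the
evaluation pairing in (a) or (b). Conversely, let $\Phi$ be a pairing.

Choose $k$ with $x^kY(v,x)m\in M[[x]]$. Applying $\Res_{x_0}x_0^k$ to
\eqref{epair} shows that $\Phi(\cdot,m)\in\tilde T'(A)$. Applying $\Res_{x_1}$
gives $\Phi(a,v_nm)=\Phi(\tau(v,n)a,m)$, so $m\mapsto\Phi(\cdot,m)$ is a
homomorphism.

Choose $l$ with $x^lY_2(v,x)a\in A[[x]]$. Applying $\Res_{x_1}x_1^l$ gives
\[
(x_0+z)^l\Phi(a,Y(v,x_0)m)=(x_0+z)^l\Phi(Y_1^o(v,x_0+z)a,m),
\]
so $\Phi(a,\cdot)\in\cD(M)$. Subtract from \eqref{epair} the same identity for
the evaluation pairing at $\Phi(a,\cdot)$. The result has the form
\[
x_0^{-1}\delta\Big(\frac{x_1-z}{x_0}\Big)f(x_1)
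-x_0^{-1}\delta\Big(\frac{z-x_1}{-x_0}\Big)g(x_1)=0,
\qquad f\in\C((x^{-1})),\ g\in\C((x)).
\]
This forces $f=g=0$ ([Li2], Lemma 4.3), which says that
$a\mapsto\Phi(a,\cdot)$ commutes with both actions of $V$.\qed

Let $W$ be graded or lower-bounded. The Jacobi identity for $W$ says that the
matrix coefficients
\begin{equation}\label{ebeta}
\langle\beta_W(w'\otimes w),u\rangle=\langle w',Y(u,z)w\rangle\qquad(u\in V)
\end{equation}
satisfy \eqref{epair}. Since $\overline{V'}=V^*$, we get
$\beta_W\in\cM(W'\otimes W,V')$. Note that
\begin{equation}\label{ebetaone}
\langle\beta_W(w'\otimes w),{\bf 1}\rangle=\langle w',w\rangle.
\end{equation}

\section{The $Q(z)$-tensor functor for an arbitrary $V$}

In this section we construct the tensor functor with no assumption on $V$. The
first step is a graded version of a weak module. The spaces that we use are
variants of the spaces $\Omega_n$ of [DLM2], and a similar filtration of the
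dual fusion product appears in [GZ].

For a weak module $E$ and $n\in\Z$, let $E^{\le n}$ be the space of vectors
killed by every product of modes of total degree less than $-n$. The empty
product is allowed, so $E^{\le n}=0$ for $n<0$.

\begin{lem}\label{lrees}
The external direct sum $K=\bigoplus_{n\in\N}E^{\le n}$ is a graded module, and
the sum map $K\to E$ is a homomorphism. Every homomorphism from a graded module
$N$ to $E$ lifts uniquely to a morphism of graded modules $N\to K$.
\end{lem}

\pf A mode of degree $d$ maps $E^{\le n}$ into $E^{\le n+d}$, and this defines
its action on $K$. For homogeneous elements of $V$, all terms in a given
coefficient of the Jacobi identity have the same degree. So the identity holds
on $K$ because it holds on $E$. A product of modes of degree less than $-n$
kills $N(n)$, so every homomorphism $N\to E$ maps $N(n)$ into $E^{\le n}$.\qed

Let $A$ be a weak $\VV$-module and apply the lemma to $E=\tilde T'(A)$. Since
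$K(n)\subset A^*$, evaluation gives maps $\iota_n:A\to K(n)^*$. Set
\[
T^{\N}(A)=\bigoplus_{n\in\N}\iota_n(A)\subset K',\qquad
\iota=(\iota_n)_n:A\to\overline{T^{\N}(A)}.
\]

\begin{prop}\label{puniv}
The space $T^{\N}(A)$ is a graded submodule of $K'$, and
$\iota\in\cM(A,T^{\N}(A))$. For every graded module $M$ and every
$F\in\cM(A,M)$ there is a unique morphism of graded modules
$\eta:T^{\N}(A)\to M$ with $F=\bar\eta\circ\iota$.
\end{prop}

\pf Let $v_k$ have degree $d$. By \eqref{etau},
\[
\langle\iota_n(a),v_k\lambda\rangle
=\langle\iota_{n-d}(\tau(v,k)a),\lambda\rangle
\quad\mbox{for }\lambda\in K(n-d).
\]
Thus the transpose of every mode on $K$ preserves $T^{\N}(A)$. The modes on
$K'$ are finite linear combinations of such transposes, so $T^{\N}(A)$ is a
submodule. The homomorphism $K\to\tilde T'(A)$ corresponds to the pairing
$\langle\iota(a),\lambda\rangle$ of $A$ with $K$. As $K(n)$ separates the
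points of $\iota_n(A)$, the map $\iota$ is a $Q(z)$-intertwining map.

Let $F=(F_n)_n\in\cM(A,M)$. By Proposition \ref{pdual}, $m'\mapsto m'\circ F$
is a homomorphism $M'\to\tilde T'(A)$. It lifts to a morphism $g:M'\to K$ by
Lemma \ref{lrees}. The transpose $g':K'\to M''$ is a morphism of graded
modules, and
\[
g'(\iota_n(a))=F_n(a)\in M(n)\subset M(n)^{**}.
\]
Hence $g'$ restricts to a morphism $\eta:T^{\N}(A)\to M$ with
$F=\bar\eta\circ\iota$. It is unique because the vectors $\iota_n(a)$ span
$T^{\N}(A)$.\qed

For a graded module $M$, let $\cF^{\N}(M)$ be the sum of the submodules of
$\cD(M')$ that are contained in $\overline M$. If every $M(n)$ is
finite-dimensional, this is Li's module $\cD(M')$ itself.

\begin{thm}\label{tgraded}
Let $V$ be any vertex operator algebra. For weak $\VV$-modules $A$ and graded
$V$-modules $M$ there are natural isomorphisms
\[
\Hom^{\rm gr}_V(T^{\N}(A),M)\cong\cM(A,M)\cong\Hom_{\VV}(A,\cF^{\N}(M)),
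\]
where $\Hom^{\rm gr}_V$ denotes morphisms of graded modules. In particular,
$\cF^{\N}$ is a right adjoint of $T^{\N}$.
\end{thm}

\pf The first isomorphism is Proposition \ref{puniv}. By Proposition
\ref{pdual}, $\cM(A,M)$ is the space of homomorphisms $A\to\cD(M')$ with image
in $\overline M$, and this gives the second. Since $\cM(A,M)$ is functorial in
both variables, Yoneda's lemma makes $T^{\N}$ and $\cF^{\N}$ functors and the
isomorphisms natural.\qed

We now return to the grading by $L(0)$ and to ordinary homomorphisms. For
$b\in\R$ and an integer $e\ge1$, let $\cL_V(b,e)$ consist of the generalized
modules with $W_{[h]}=0$ for $\re h<b$ and $(L(0)-h)^eW_{[h]}=0$ for all $h$.
Let $\cL_{\VV}(b,e)$ consist of the weak $\VV$-modules that lie in $\cL_V(b,e)$
under both $Y_1$ and $Y_2$.

\begin{thm}\label{tbe}
For every vertex operator algebra $V$ and all $b$ and $e$, the adjunction
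exists on $\cL_{\VV}(b,e)$ and $\cL_V(b,e)$.
\end{thm}

\pf For $\gamma\in\C/\Z$, let $h_\gamma\in\gamma$ satisfy
$b\le\re h_\gamma<b+1$. A module $W\in\cL_V(b,e)$ is the direct sum of the
graded modules $W^\gamma$ with $W^\gamma(n)=W_{[h_\gamma+n]}$. This identifies
$\cL_V(b,e)$ with the product over $\gamma$ of the categories of graded modules
killed by $(\nu-h_\gamma)^e$, where $\nu$ is the endomorphism \eqref{enu}. Set
\[
T(A)=\bigoplus_{\gamma\in\C/\Z}T^{\N}(A)\big/(\nu-h_\gamma)^e\,T^{\N}(A)
\ \in\ \cL_V(b,e).
\]
Since $\overline W=\prod_\gamma\overline{W^\gamma}$, Theorem \ref{tgraded} gives
\[
\cM(A,W)=\prod_\gamma\cM(A,W^\gamma)
\cong\prod_\gamma\Hom_V^{\rm gr}(T^{\N}(A),W^\gamma)\cong\Hom_V(T(A),W).
\]
Let $\cF(W)$ be the sum of the submodules of $\cD(W')$ that are contained in
$\overline W$ and belong to $\cL_{\VV}(b,e)$. This category is closed under
quotients and arbitrary direct sums. Hence $\cF(W)$ belongs to it, and
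$\cM(A,W)\cong\Hom_{\VV}(A,\cF(W))$ for $A\in\cL_{\VV}(b,e)$ by Proposition
\ref{pdual}.\qed

\section{Lower-bounded modules and Zhu's algebra}

In this section we decide when the bounds $b$ and $e$ can be removed. We use
the following facts from [Z] and [DLM1]. The class $[\omega]$ is central in
Zhu's algebra $A(V)$. The lowest nonzero component of a graded module is an
$A(V)$-module, on which $[v]$ acts as $v_{\wt v-1}$. In particular $[\omega]$
acts as $L(0)$. Every $A(V)$-module is the component $M(0)$ of a graded module
$M$ generated by $M(0)$.

\begin{lem}\label{lbound}
Suppose that $P([\omega])=0$ for a polynomial $P$ of degree $e\ge1$, and let
$b$ be the least real part of a root of $P$. Then every graded module lies in
$\cL_V(b,e)$. Moreover, $\cL_V=\cL_V(b,e)$ and $\cL_{\VV}=\cL_{\VV}(b,e)$.
\end{lem}

\pf Let $M$ be graded. Let $M^j$ be the submodule generated by
$M(0),\dots,M(j)$, and put $M^{-1}=0$. The module $M^j/M^{j-1}$ vanishes in
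degrees below $j$ and is generated in degree $j$. So $P(\nu+j)$ kills its
generators, and therefore kills the whole module. As $M(n)\subset M^n$, the
space $M(n)$ is killed by $\prod_{i=0}^nP(L(0)-i)$. Every root of
$\prod_{i=0}^nP(x-i)$ has real part at least $b$ and multiplicity at most $e$.
Hence $M\in\cL_V(b,e)$.

A lower-bounded module is a direct sum of graded modules, one for each class of
weights modulo $\Z$. This gives $\cL_V=\cL_V(b,e)$. For $A\in\cL_{\VV}$, apply
this equality to each $A_{[h,\cdot]}$ and each $A_{[\cdot,h']}$.\qed

The next lemma is the familiar countability argument of Amitsur and Dixmier.

\begin{lem}\label{lcount}
If $[\omega]$ is not algebraic, then $[\omega]-\lambda$ is invertible in $A(V)$
for at most countably many $\lambda\in\C$.
\end{lem}

\pf A nontrivial linear relation among inverses $([\omega]-\lambda)^{-1}$ with
distinct $\lambda$ would give, after clearing denominators, a nonzero
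polynomial vanishing at $[\omega]$. So these inverses are linearly independent.
But $A(V)$ has at most countable dimension.\qed

\begin{thm}\label{tlower}
For any vertex operator algebra $V$ the following are equivalent.
\begin{itemize}
\item[(i)] The class $[\omega]$ is algebraic in $A(V)$.
\item[(ii)] The adjunction exists on $\cL_{\VV}$ and $\cL_V$.
\item[(iii)] The adjunction exists on $\cL^o_{\VV}$ and $\cL^o_V$.
\item[(iv)] The single functor $\cM(\cdot,V')$ is representable on $\cL_{\VV}$
or on $\cL^o_{\VV}$.
\end{itemize}
\end{thm}

\pf Assume (i). By Lemma \ref{lbound}, the categories in (ii) are the
categories $\cL(b,e)$, and those in (iii) are the categories $\cL(b,1)$. So
(ii) and (iii) follow from Theorem \ref{tbe}. Each of them implies (iv).

Assume (iv), with representing module $R$, and suppose that (i) fails. By Lemma
\ref{lcount}, the $A(V)$-module $U_\lambda=A(V)/([\omega]-\lambda)A(V)$ is
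nonzero for all but countably many $\lambda$. For such a $\lambda$, let $M$ be
a graded module generated by $M(0)=U_\lambda$. Then $\nu=\lambda$ on $M$, so
$M$ and $M'$ lie in $\cL_V^o$ and have lowest weight $\lambda$. Choose
$m\in M(0)$ and $m'\in M(0)^*$ with $\langle m',m\rangle=1$. Let $A_\lambda$ be
the submodule of $M'\otimes M$ generated by $m'\otimes m$.

The restriction of $\beta_M$ to $A_\lambda$ factors through a homomorphism
$A_\lambda\to R$. By \eqref{ebetaone}, this homomorphism does not kill
$m'\otimes m$. Hence $R_{[\lambda,\lambda]}\ne0$ for all but countably many
$\lambda\in\C$, and $R$ is not lower-bounded. This is a contradiction.\qed

Recall that $V$ is {\em rational} if every graded module is completely
reducible, and {\em regular} if every weak module is a direct sum of
irreducible ordinary modules. It is {\em of CFT type} if $V_n=0$ for $n<0$ and
$V_0=\C{\bf 1}$. Such a $V$ is {\em quasi-lisse} [AK] if the Poisson algebra
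$R_V=V/C_2(V)$ is finitely generated and $X_V={\rm Specm}\,R_V$ has finitely
many symplectic leaves.

\begin{coro}\label{clower}
Consider the adjunction on lower-bounded modules.
\begin{itemize}
\item[(1)] It exists if $V$ is rational, $C_2$-cofinite or quasi-lisse.
\item[(2)] If $V$ is simple and unitary, it exists if and only if $V$ is
regular.
\item[(3)] If $V=L_k(\fg)$ is a simple affine vertex operator algebra, with
$\fg$ simple and $k\ne-h^\vee$, it exists if and only if $V$ is quasi-lisse.
\end{itemize}
\end{coro}

\pf (1) In the first two cases $A(V)$ is finite-dimensional ([Z], [DLM1]). Let
$V$ be quasi-lisse. For the weight filtration, ${\rm gr}\,A(V)$ is a Poisson
quotient of $R_V$ ([ALY], Proposition 3.3), so its spectrum has finitely many
symplectic leaves. Losev's appendix to [ES] shows that a nonnegatively filtered
algebra has finitely many prime ideals if its associated graded algebra is
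commutative and finitely generated, with finitely many leaves. If $[\omega]$
were not algebraic, Lemma \ref{lcount} would give infinitely many maximal
ideals of $A(V)$.

(2) For simple unitary $V$, algebraicity of $[\omega]$ is equivalent to
regularity ([DRXZ], Theorem 1).

(3) One direction is (1). For the other we use the following part of [DGRZ],
Theorem 1. If $V$ is simple, finitely strongly generated and of CFT type, and
$[\omega]$ is algebraic, then for each $p\in X_V$ there is $u\in V$ with
$p(L(0)a)=p(u_0a)$ for all $a\in V$. Here $R_V$ is a Poisson quotient of
$\C[\fg^*]$. Let $a$ represent a homogeneous invariant polynomial of positive
degree. Its class is Poisson central, so $p(u_0a)=0$ and hence $p(a)=0$. Thus
$X_V$ lies in the nilpotent cone, which has finitely many orbits.\qed

\section{Ordinary and grading-restricted modules}

In this section we treat the categories of Li's theorem and their logarithmic
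versions together. Let $\cK$ stand for either $\cG^o$ or $\cG$. We write $\ell$
for the length of a module and $\soc$ for its socle.

An irreducible module $L\in\cG_V$ is ordinary, because the nilpotent part of
$L(0)$ is an endomorphism with nonzero kernel. Its endomorphisms are scalars.
Hence the tensor product of two such modules is an irreducible $\VV$-module.
Let $S$ be the set of lowest weights of the irreducible ordinary modules.
Consider the following conditions.

\begin{itemize}
\item[(F1)] There are finitely many irreducible ordinary $V$-modules up to
isomorphism.
\item[(F2)] Each of them has a projective cover in $\cK_V$.
\item[(F3)] The fusion rules among them are finite.
\end{itemize}

By [Li2], Proposition 4.1, condition (F3) says that
$\dim\cM(L_1\otimes L_2,L_3)<\infty$ for all irreducible $L_1,L_2,L_3$.

For $A\in\cK_{\VV}$ and an irreducible module $L$ of lowest weight $s$, put
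$H_L(A)=\Hom_V(L,(A,Y_1))$, with $V$ acting through $Y_2$. Evaluation at a
nonzero lowest weight vector embeds $H_L(A)$ in $A_{[s,\cdot]}$, so
$H_L(A)\in\cK_V$. The natural map $\bigoplus_LL\otimes H_L(A)\to A$ is an
isomorphism onto the socle of $(A,Y_1)$.

\begin{lem}\label{llength}
Assume (F1). Then, for $W\in\cK_V$ and $A\in\cK_{\VV}$,
\begin{equation}\label{elength}
\ell(W)\le\sum_{s\in S}\dim W_{[s]}<\infty,\qquad
\ell(A)\le\sum_{s,s'\in S}\dim A_{[s,s']}<\infty.
\end{equation}
The composition factors of $A$ have the form $L_1\otimes L_2$. Moreover, (F2)
holds if and only if the modules in $\cK_V$ with irreducible socle have bounded
length.
\end{lem}

\pf A nonzero cyclic module has an irreducible quotient. So every nonzero
subquotient of $W$ has a weight in $S$, and the first inequality follows.

If $A\ne0$, some $A_{[\cdot,h']}$ is nonzero. It has finite length, so
$H_{L_1}(A)\ne0$ for some $L_1$. In turn $H_{L_1}(A)$ contains an irreducible
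module $L_2$, and so $L_1\otimes L_2\subset A$. Applying this to all
subquotients of $A$ gives the second inequality and the form of the composition
factors.

By taking contragredients, (F2) is equivalent to the existence of injective
hulls. A module with socle $L$ embeds in an injective hull of $L$, so (F2)
bounds its length. Conversely, suppose that the lengths are bounded, and let
$I$ have maximal length among the modules with socle $L$. Given an embedding
$I\subset X$, take a submodule $N\subset X$ maximal subject to $N\cap I=0$.
Then $X/N$ has socle $L$ and contains $I$, so $X=I\oplus N$. Thus $I$ is
injective.\qed

\begin{lem}\label{lsocle}
Assume (F1) and (F2). There is a constant $C$ such that
$\ell(X)\le C\,\ell(\soc X)$ for all $X$ in $\cK_V$ or in $\cK_{\VV}$.
\end{lem}

\pf A module $W\in\cK_V$ embeds in the injective hull of its socle. Hence there
is a constant $c$ with
\begin{equation}\label{ec}
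\dim W_{[s]}\le c\,\ell(\soc W)\quad\mbox{for all }s\in S,\ W\in\cK_V.
\end{equation}
By \eqref{elength}, this proves the assertion for $\cK_V$.

Let $A\in\cK_{\VV}$ and $r=\ell(\soc A)$. Since
$\soc A=\bigoplus_LL\otimes\soc H_L(A)$, we have
$r=\sum_L\ell(\soc H_L(A))$. For $s'\in S$, the socle of $A_{[\cdot,s']}$ is
$\bigoplus_LL\otimes H_L(A)_{[s']}$. Its length is at most $cr$, by \eqref{ec}
applied to the modules $H_L(A)$. Applying \eqref{ec} to $A_{[\cdot,s']}$ now
gives $\dim A_{[s,s']}\le c^2r$ for $s\in S$. So $\ell(A)\le|S|^2c^2r$ by
\eqref{elength}.\qed

Following [Li2], let $T'(A)$ be the sum of the submodules of $\tilde T'(A)$
that lie in $\cK_V$. Let $R(M)$ be the sum of the submodules of $\cD(M)$ that
lie in $\cK_{\VV}$.

\begin{thm}\label{tordinary}
Let $V$ be any vertex operator algebra. The adjunction exists on $\cK_{\VV}$
and $\cK_V$ if and only if (F1), (F2) and (F3) hold. In that case
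$T(A)=T'(A)'$ and $\cF(W)=R(W')$.
\end{thm}

\pf Assume (F1)--(F3), and let $A\in\cK_{\VV}$ and $W\in\cK_V$. By Proposition
\ref{pdual}, $\Pair$ is left exact in each variable. By Lemma \ref{llength} and
(F3), it therefore takes finite-dimensional values on $\cK_{\VV}\times\cK_V$.
If $N\subset\tilde T'(A)$ lies in $\cK_V$, and $B\subset\cD(W')$ lies in
$\cK_{\VV}$, then
\[
\ell(\soc N)\le\sum_L\dim\Pair(A,L),\qquad
\ell(\soc B)\le\sum_{L_1,L_2}\dim\Pair(L_1\otimes L_2,W').
\]
By Lemma \ref{lsocle}, $\ell(N)$ and $\ell(B)$ are bounded independently of $N$
and $B$. Both families of submodules are closed under finite sums, so each has
a largest member. Thus $T'(A)\in\cK_V$ and $R(W')\in\cK_{\VV}$. Proposition
\ref{pdual} now gives
\[
\Hom_{\VV}(A,R(W'))\cong\cM(A,W)\cong\Hom_V(W',T'(A))\cong\Hom_V(T'(A)',W).
\]

Conversely, assume that the adjunction exists, and put $R=\cF(V')$. For each
$W\in\cK_V$, the map $\beta_W$ factors through a homomorphism
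$\tilde\beta_W:W'\otimes W\to R$. If $L$ is irreducible, $\tilde\beta_L$ is
nonzero by \eqref{ebetaone}, and so it is injective. The modules $L'\otimes L$
are pairwise nonisomorphic. Hence $A=\bigoplus_LL'\otimes L$ embeds in $R$, and
so $A\in\cK_{\VV}$. The maps $\beta_L$, extended by zero, are linearly
independent elements of
\[
\cM(A,V')\cong\Hom_V(T(A),V')\cong\Hom_V(V,T(A)').
\]
Evaluation at ${\bf 1}$ embeds the last space in the finite-dimensional space
$(T(A)')_{[0]}$. This proves (F1).

Let $W\in\cK_V$ have irreducible socle $L$, of lowest weight $s$. Choose
$w'\in(W')_{[s]}$ that does not vanish on $L$. Then
$w\mapsto\tilde\beta_W(w'\otimes w)$ is a $V$-homomorphism
$W\to R_{[s,\cdot]}$. It is nonzero on $L$ by \eqref{ebetaone}, so it is
injective. Therefore
\[
\ell(W)\le\max_{s\in S}\ell(R_{[s,\cdot]})<\infty,
\]
and (F2) follows from Lemma \ref{llength}. Finally,
$\cM(L_1\otimes L_2,L_3)\cong\Hom_V(T(L_1\otimes L_2),L_3)$ is
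finite-dimensional, because $T(L_1\otimes L_2)$ has finite length. This is
(F3).\qed

Complete reducibility implies (F2), so Theorem \ref{tordinary} contains Li's
theorem. For affine algebras only (F1) needs to be checked.

\begin{coro}\label{caffine}
Let $V$ be a quotient of the universal affine vertex operator algebra of a
simple Lie algebra $\fg$ at a noncritical level. The adjunction exists on
$\cK_{\VV}$ and $\cK_V$ if and only if (F1) holds. In particular, it exists if
$V$ is quasi-lisse.
\end{coro}

\pf Assume (F1). An intertwining operator among irreducible ordinary modules is
determined by a $\fg$-homomorphism between their lowest weight spaces [FZ].
This gives (F3).

Let $W'\in\cK_V$ have irreducible socle, so that $W$ has a unique maximal
submodule. Let $L$ be the irreducible quotient of $W$, with lowest weight space
$E=L_{[s]}$. By Weyl's theorem $E$ lifts to a $\fg$-submodule of $W_{[s]}$,
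which generates $W$. Hence
$W=U(t^{-1}\fg[t^{-1}])\,U(t\fg[t])\,E$. The weights of $W$ lie in $S+\N$. So
the part of $U(t\fg[t])$ of $t$-degree greater than $\max_{s'\in S}|s-s'|$
kills $E$. It follows that $\dim W_{[s']}$ is bounded independently of $W$ for
$s'\in S$. Lemma \ref{llength} now gives (F2). The last assertion holds because
quasi-lisse algebras satisfy (F1) [AK].\qed

On finitely generated modules, the $C_2$-cofiniteness assumed in [GZ] turns out
to be necessary for a large class of algebras.

\begin{thm}\label{tfg}
Let $V$ be simple, finitely strongly generated and of CFT type. The adjunction
exists on finitely generated lower-bounded modules if and only if $V$ is
$C_2$-cofinite.
\end{thm}

\pf If $V$ is $C_2$-cofinite, then the finitely generated lower-bounded modules
for $V$ and for $\VV$ are the grading-restricted ones, and (F1)--(F3) hold (see
[H1], [GZ]). So Theorem \ref{tordinary} applies.

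Conversely, assume that the adjunction exists. The module $V'$ is irreducible,
so $R=\cF(V')$ is defined and is finitely generated. Let $\rho:R\to V^*$ be the
universal intertwining map. The modules $A_\lambda$ in the proof of Theorem
\ref{tlower} are cyclic, so that proof shows that $[\omega]$ is algebraic.

Let $M$ be a graded module with $M(0)=A(V)$. Both $M$ and $M'$ are
lower-bounded, by Lemma \ref{lbound}. For $f\in A(V)^*$, restrict $\beta_M$ to
the submodule generated by $f\otimes[{\bf 1}]$. This restriction factors through
$\rho$. So $\rho(R)$ contains $\beta_M(f\otimes[{\bf 1}])$, which is the
functional $u\mapsto z^{-\wt u}f([u])$. Thus $A(V)^*$ embeds in $\rho(R)$. As
$R$ has at most countable dimension, $A(V)$ is finite-dimensional. Under our
hypotheses on $V$, this is equivalent to $C_2$-cofiniteness ([DGRZ],
Theorem 1).\qed

\begin{rem}\label{ropen}
{\em We have not decided whether (F2) or (F3) follows from (F1) for every $V$,
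as it does in Corollary \ref{caffine}. For quasi-lisse $V$, condition (F2) is
close to a question raised in [ES] about finite-dimensional representations of
filtered quantizations. Nor have we decided whether Corollary \ref{clower}(3)
holds for all simple finitely strongly generated $V$ of CFT type.}
\end{rem}

\section{The $P(z)$-tensor functor}

In this section we reduce $P(z)$ to $Q(-z^{-1})$ by a change of variable. The
idea comes from [HL] and from Section 6 of [Li2]. We give the formulas in the
form needed for weak modules.

By the basic property of the delta function ([FHL], Proposition 3.1.1),
\eqref{epair} says that the series
\begin{equation}\label{eQ}
\Phi(Y_1^o(v,x)a,m),\qquad\Phi(Y_2(v,x)a,m),\qquad\Phi(a,Y(v,x-z)m)
\end{equation}
are the expansions at $\infty$, $0$ and $z$ of one element of
$\C[x,x^{-1},(x-z)^{-1}]$. In the same way, call $\Phi$ a {\em $P(z)$-pairing}
if
\begin{equation}\label{eP}
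\Phi(a,Y^o(v,x)m),\qquad\Phi(Y_2(v,x)a,m),\qquad\Phi(Y_1(v,x-z)a,m)
\end{equation}
are the expansions at $\infty$, $0$ and $z$ of one element $f_v(x)$ of that
ring. A map $F:A\to\overline W$ is a $P(z)$-intertwining map exactly when
$\langle w',F(a)\rangle$ is a $P(z)$-pairing.

For a weak module structure $Y$ and $c\in\C^\times$, define $Y[c]$ and $Y\{c\}$
by
\[
Y[c](v,x)=Y(c^{L(0)}v,cx),\qquad (Y\{c\})^o(v,x)=Y^o(v,x+c).
\]
These are weak module structures ([Li2], Lemmas 6.3 and 6.4). The two operations
have inverses $[c^{-1}]$ and $\{-c\}$. For a weak $\VV$-module $A$, let
$\hat A$ be the same space with the commuting actions
\[
\hat Y_1=Y_2\{z^{-1}\},\qquad \hat Y_2=(Y_1[-z^2])\{z\}.
\]
Then $A\mapsto\hat A$ is an automorphism of the category of weak
$\VV$-modules. With $y=x+z^{-1}$ we have ([Li2], proof of Lemma 6.5)
\[
\hat Y_1^o(v,x)=Y_2^o(v,y),\qquad
\hat Y_2(v,x)=Y_1\big(e^{yL(1)}(-y^{-2})^{L(0)}v,\ y^{-1}-z\big),
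\]
where the second expression is expanded in nonnegative powers of $x$.

\begin{prop}\label{pPQ}
A bilinear form is a $P(z)$-pairing of $A$ with $M$ if and only if it is a
$Q(-z^{-1})$-pairing of $\hat A$ with $M$. If $A\in\cL_{\VV}$, then $\hat A$ is
isomorphic to $A$ with its two actions interchanged.
\end{prop}

\pf Let $\Phi$ be a $P(z)$-pairing, and put
\[
g_v(x)=f_{e^{yL(1)}(-y^{-2})^{L(0)}v}(y^{-1}),\qquad y=x+z^{-1}.
\]
The values $x=\infty,\,0,\,-z^{-1}$ correspond to $y^{-1}=0,\,z,\,\infty$. By
\eqref{eP} and the identity $(Y^o)^o=Y$, the expansions of $g_v$ at these three
points are
\[
\Phi(\hat Y_1^o(v,x)a,m),\qquad\Phi(\hat Y_2(v,x)a,m),\qquad
\Phi(a,Y(v,x+z^{-1})m).
\]
This is \eqref{eQ} for $\hat A$ and $-z^{-1}$. The substitution is invertible,
which gives the converse.

If $A\in\cL_{\VV}$, both copies of $L(0)$ act locally finitely and both copies
of $L(1)$ act locally nilpotently. By the conjugation formulas of [FHL],
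Section 5.2, $Y_i[c]$ and $Y_i\{c\}$ are then conjugate to $Y_i$ by
exponentials of the corresponding $L(0)$ and $L(1)$. These exponentials commute
with the other action, and the second assertion follows.\qed

\begin{thm}\label{tP}
Theorems \ref{tgraded}, \ref{tbe}, \ref{tlower}, \ref{tordinary} and \ref{tfg}
and their corollaries hold for $P(z)$-intertwining maps. The tensor functor is
$A\mapsto T_{Q(-z^{-1})}(\hat A)$, and its right adjoint is determined by
$\widehat{\cF_{P(z)}(W)}=\cF_{Q(-z^{-1})}(W)$.
\end{thm}

\pf By Proposition \ref{pPQ}, $\cM_{P(z)}(A,W)=\cM_{Q(-z^{-1})}(\hat A,W)$. The
proof of that proposition also shows that $A\mapsto\hat A$ and its inverse
preserve each category of $\VV$-modules considered above. So on each of these
categories, the adjunction exists for $P(z)$ if and only if it exists for
$Q(-z^{-1})$.\qed

\end{document}
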